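\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qdet}{Q_{\mathrm{det}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\title{Optimal oracle complexity for integral minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang (2021) proved that a convex function on $\R^n$ with an integral minimizer in $[-R,R]^n$ can be minimized exactly with $O(n\log(nR))$ oracle calls. The classical lower bound is $\Omega(n\log(2R))$, which is only linear in the case of $0/1$ minimizers. We close this gap by showing that $\Omega(n\log n)$ calls are necessary when the minimizer is a $0/1$ vector. This holds even if the minimizer is unique, the algorithm is randomized, and the oracle returns exact function values together with subgradients. More generally, the complexity is $\Theta(n\log(sR))$ for minimizers with at most $s\geq5$ nonzero entries. We also show that linear optimization over $0/1$-polytopes takes $\Theta(n\log n)$ calls to a separation oracle. The proof is elementary. It uses the lines of a finite affine plane to project a subset of the Boolean cube onto the lattice points of a join of many long segments.
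\end{abstract}

\maketitle

\section{Introduction}

Many problems in combinatorial optimization are solved by minimizing a convex function that is known in advance to attain its minimum at an integer point. Submodular minimization through the Lov\'asz extension is one example, and linear programming over an integral polytope is another. The function is usually accessed through an oracle, and the basic measure of cost is the number of oracle calls. We refer to \cite{GLS} for background. Here the function is minimized over all of $\R^n$, and integrality is a promise. Minimizing an arbitrary convex function over $\Z^n$ is a different problem, which takes exponentially many calls \cite{BJKM}.

A \emph{first-order oracle} for a convex function $f\colon\R^n\to\R$ answers a query $x$ with the value $f(x)$ and a subgradient of $f$ at $x$. For a finite set $X\subseteq\Z^n$, we study the quantity
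\[
Q(X)\coloneqq\min\left\{T\;\middle|\;
\begin{array}{l}
\text{some randomized algorithm with at most $T$ queries finds}\\
\text{the minimizer with probability at least $2/3$, whenever $f$}\\
\text{has a unique minimizer and this point lies in $X$}
\end{array}\right\}.
\]
We write $\Qdet(X)\geq Q(X)$ for its deterministic counterpart. The main cases are the cube $\{0,1\}^n$ and the box $B(n,R)\coloneqq\Z^n\cap[-R,R]^n$, where $R$ is a positive integer.

Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS} combined the ellipsoid method with simultaneous Diophantine approximation to solve the problem with $O(n^2(n+\log R))$ calls. More than thirty years later, Jiang \cite{Jiang} obtained a polynomial-time algorithm with $O(n(n\log\log n/\log n+\log R))$ calls; see \cite{JLSZ} for later work on the running time. With no restriction on the running time, Jiang proved that
\begin{equation}\label{eq:jiang}
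\Qdet(B(n,R))=O(n\log(nR)).
\end{equation}
These algorithms need only a separation oracle for the set of minimizers.

In the other direction, the bisection argument of Nemirovski and Yudin \cite{NY}, whose sharp randomized form is due to Braun, Guzm\'an, and Pokutta \cite{BGP}, gives
\begin{equation}\label{eq:classical}
Q(B(n,R))=\Omega(n\log(2R)).
\end{equation}
This is the order of the number of bits needed to write down the answer. The bounds \eqref{eq:jiang} and \eqref{eq:classical} differ whenever $R=n^{o(1)}$, and for the cube they leave the complexity between $n$ and $n\log n$. For Lov\'asz extensions, Chakrabarty, Lee, Sidford, and Wong \cite{CLSW} proved that $n/4$ subgradients are needed. Chakrabarty, Graur, Jiang, and Sidford \cite{CGJS} later proved an $\Omega(n\log n)$ bound for deterministic submodular minimization. Their bound counts single function values at $0/1$ points, so it does not apply to first-order queries. To our knowledge, no superlinear lower bound for $Q(\{0,1\}^n)$ or $\Qdet(\{0,1\}^n)$ has appeared. We show that the factor $\log n$ in \eqref{eq:jiang} cannot be removed.

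\begin{theorem}\label{thm:main}
For every $n\geq12$ we have $Q(\{0,1\}^n)\geq\frac{1}{432}\,n\log_2 n$.
\end{theorem}

Consequently, both $Q(B(n,R))$ and $\Qdet(B(n,R))$ are $\Theta(n\log(nR))$, and Jiang's bound is optimal for every $R$. Theorem~\ref{thm:asymptotics} also determines the dependence on the number of nonzero entries of the minimizer. Corollary~\ref{cor:polytopes} gives the corresponding result for $0/1$-polytopes.

The minimizer has only $n$ bits, so the lower bound cannot come from the length of the answer. We instead make the algorithm carry out many searches, all but one of which lead nowhere. Take $m$ segments in independent directions, each containing about $p$ lattice points, and hide the minimizer on one of them. We construct functions for which ruling out a segment requires a binary search along it, and for which a query advances only a bounded number of these searches on average. This forces $\Omega(m\log p)$ queries. On a single segment, our functions are homogeneous versions of those in \cite{NY}, and the analysis is a variant of the string-guessing argument of \cite{BGP}.

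The remaining task is to fit this configuration into the cube. Representing an integer coordinate by auxiliary $0/1$ coordinates, and pulling inequalities back along the resulting projection, is a standard device. Castillo and Ferroni \cite{CF} use it, at a logarithmic cost in the dimension, to construct $0/1$-polytopes with almost $n!$ facets. Paying such a cost for each segment separately would take $m\log p$ coordinates and give only a linear bound. We therefore let the segments share their coordinates. The segments are indexed by the lines of an affine plane, and the number $a$ is represented by $a$ points of the corresponding line. Any other line contains at most one of these points, so one extra bit per line cancels the interference. This gives $m=\Theta(n)$ and $p=\Theta(\sqrt n)$. A logarithmic saving of a similar kind occurs in Lindstr\"om's solution of the coin-weighing problem \cite{Lindstrom}.

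\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $\log$ denotes the natural logarithm. Queries may be arbitrary points of $\R^n$, and all answers are exact. An algorithm has to succeed for every first-order oracle, so for a lower bound we may choose one. We use the \emph{lexicographic oracle}, which returns $f(x)$ and the lexicographically largest element of the subdifferential $\partial f(x)$. Its answer depends only on the restriction of $f$ to an arbitrarily small neighborhood of $x$. The following observation lets us ignore ties.

\begin{proposition}\label{prop:ties}
Let $\mathcal A$ be a finite set of affine functions on $\R^n$. For every $x\in\R^n$ there is a point $\tilde x$, depending only on $x$ and $\mathcal A$, with the following properties.
\begin{enumerate}
\item Distinct members of $\mathcal A$ take distinct values at $\tilde x$.
\item Let $f$ be the maximum of a nonempty set $\mathcal B\subseteq\mathcal A$, and let $\alpha$ be the member of $\mathcal B$ that is largest at $\tilde x$. Then the lexicographic oracle for $f$ answers the query $x$ with $(\alpha(x),\nabla\alpha)$.
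\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tilde x=x+(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$. For sufficiently small $\varepsilon>0$, the values $\alpha(\tilde x)$ with $\alpha\in\mathcal A$ are ordered in the same way as the vectors $(\alpha(x),\nabla\alpha)$ are ordered lexicographically. This proves (1). The set $\partial f(x)$ is the convex hull of the gradients of those members of $\mathcal B$ that attain the maximum at $x$. Its lexicographically largest point is one of these gradients, which proves (2).
\end{proof}

Next we define the functions that hide a point on a single segment. Fix an integer $L\geq1$. For $0\leq j\leq L$ and a string $\sigma\in\{-1,1\}^j$, put
\[
c_\sigma\coloneqq\sum_{i=1}^{j}\sigma_i4^{L-i},\qquad
r_j\coloneqq\sum_{i=j+1}^{L}4^{L-i}=\frac{4^{L-j}-1}{3}.
\]
If $\sigma$ has length $j$ and is a prefix of a string $\rho$ of length $k\leq L$, then
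\begin{equation}\label{eq:nested}
|c_\rho-c_\sigma|\leq r_j-r_k .
\end{equation}
For $\sigma$ of length $j\geq1$, define convex functions on $\R^2$ by
\[
h_\sigma(u,v)\coloneqq4^{-j}\bigl(|v-c_\sigma u|-r_ju\bigr),
\qquad
h_\star(u,v)\coloneqq4^{-L-1}u .
\]
All of them vanish at the origin. By \eqref{eq:nested},
\begin{equation}\label{eq:feasible}
h_\sigma(1,c_\rho)\leq0\qquad\text{whenever $\sigma$ is a nonempty prefix of $\rho$.}
\end{equation}

A string $\tau$ of length less than $L$ has two \emph{children}, obtained by appending $-1$ or $1$. Its \emph{far child} at a point $(u,v)$ is the child $\sigma$ for which $|v-c_\sigma u|$ is larger. In case of equality we take the child ending in $1$.

\begin{proposition}\label{prop:far}
Let $\tau$ have length less than $L$, and let $\sigma$ be its far child at $(u,v)\in\R^2$. Then $h_\sigma(u,v)\geq h_\star(u,v)$, and $h_\sigma(u,v)\geq h_\rho(u,v)$ for every string $\rho$ of length at most $L$ that properly extends $\tau$.
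\end{proposition}

\begin{proof}
Let $j$ be the length of $\sigma$, and put $D=|v-c_\sigma u|$. The numbers $c_{\sigma'}$ for the two children $\sigma'$ of $\tau$ differ by $2\cdot4^{L-j}$, so $D\geq4^{L-j}|u|$. Hence $|u|\leq D$ and $r_j|u|\leq D/3$. It follows that
\[
h_\sigma(u,v)\geq\tfrac23\,4^{-j}D\geq4^{-L-1}|u|\geq h_\star(u,v).
\]
If $\rho$ is a child of $\tau$, the second claim is the definition of the far child. Otherwise $\rho$ has length $k>j$ and extends a child $\sigma'$ of $\tau$. Since $|v-c_{\sigma'}u|\leq D$, inequality \eqref{eq:nested} gives
\[
h_\rho(u,v)\leq4^{-k}\bigl(D+(r_j-r_k)|u|+r_k|u|\bigr)
\leq4^{-j-1}\cdot\tfrac43D\leq h_\sigma(u,v).\qedhere
\]
\end{proof}

\section{The construction}

We say that a finite set $X\subseteq\Z^n$ \emph{covers an $(m,L)$-join} if there are linear maps
\[
\pi_i=(u_i,v_i)\colon\R^n\to\R^2,\qquad i\in[m],
\]
with the following property. For every $k\in[m]$ and every integer $a$ with $|a|\leq(4^L-1)/3$, there is a point $z_{k,a}\in X$ such that
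\begin{equation}\label{eq:join}
\pi_k(z_{k,a})=(1,a),\qquad \pi_i(z_{k,a})=(0,0)\quad\text{for all }i\neq k .
\end{equation}
The images of these points in $\R^{2m}$ are the lattice points of a join of $m$ segments. We first show that the cube covers a large join.

\begin{proposition}\label{prop:plane}
Let $q$ be a prime, and put $p=\lfloor q/2\rfloor$ and $L=\lfloor\log_4(3p+1)\rfloor$. The set of points of $\{0,1\}^{3q^2}$ with at most $q^2+1$ ones covers a $(q^2,L)$-join.
\end{proposition}

\begin{proof}
The affine plane $\F_q^2$ has $q^2$ points and $q^2$ nonvertical lines. In this proof, all lines are nonvertical. Each line has $q$ points, each point lies on $q$ lines, and two distinct lines share at most one point. We use one coordinate $y_\xi$ for every point $\xi$, and two coordinates $t_\ell,w_\ell$ for every line $\ell$. Define
\[
u_\ell\coloneqq t_\ell,\qquad v_\ell\coloneqq\sum_{\xi\in\ell}y_\xi-w_\ell-p\,t_\ell .
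\]

Fix a line $k$ and an integer $a$ with $|a|\leq(4^L-1)/3\leq p$. Since $0\leq a+p\leq q$, we can choose a set $S\subseteq k$ of $a+p$ points. Let $y$ be the indicator vector of $S$, and set
\[
(t_k,w_k)=(1,0),\qquad (t_\ell,w_\ell)=(0,|S\cap\ell|)\quad\text{for }\ell\neq k .
\]
This is a $0/1$ vector, because $|S\cap\ell|\leq1$ for $\ell\neq k$, and it satisfies \eqref{eq:join}. It has $1+|S|+(q-1)|S|\leq q^2+1$ ones.
\end{proof}

\begin{theorem}\label{thm:construction}
If $X$ covers an $(m,L)$-join with $m\geq3$ and $L\geq1$, then $Q(X)\geq mL/6$.
\end{theorem}

\begin{proof}
Choose $R\geq1$ with $X\subseteq[-R,R]^n$, and put
\[
b(x)\coloneqq\max\Bigl\{1-\sum_{i=1}^m u_i(x),\ \|x\|_\infty-R\Bigr\},\qquad
\eta\coloneqq\frac{4^{-L-1}}{2m},\qquad \delta\coloneqq\frac{\eta}{3R}.
\]

\smallskip
\noindent\emph{The instances.}
Let $\theta=(\theta^1,\dots,\theta^m)$ be a tuple of strings in $\{-1,1\}^L$. Let $F_\theta$ be the maximum of the following convex functions, which we call its \emph{terms}:
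\begin{itemize}
\item the function $b$;
\item the functions $h_\sigma\circ\pi_i$, where $i\in[m]$ and $\sigma$ is a nonempty prefix of $\theta^i$;
\item the functions $h_\star\circ\pi_i$, where $i\in[m]$.
\end{itemize}
For $k\in[m]$, write $z(\theta,k)\coloneqq z_{k,a}$ with $a=c_{\theta^k}$. This point exists since $|c_{\theta^k}|\leq r_0$. Let $f_{\theta,k}$ be obtained from $F_\theta$ by replacing the single term $h_\star\circ\pi_k$ with
\[
x\longmapsto\delta\,\|x-z(\theta,k)\|_\infty .
\]
By \eqref{eq:feasible} and \eqref{eq:join}, every term of $f_{\theta,k}$ is nonpositive at $z(\theta,k)$. The new term vanishes there and is positive elsewhere. Thus $f_{\theta,k}$ has minimum value $0$, and its unique minimizer is $z(\theta,k)\in X$.

The function $F_\theta$ serves only for comparison. We claim that, on all of $\R^n$,
\begin{equation}\label{eq:compare}
F_\theta\geq\eta\qquad\text{and}\qquad f_{\theta,k}\leq F_\theta .
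\end{equation}
If $\sum_iu_i(x)\leq1/2$, then $b(x)\geq1/2\geq\eta$. Otherwise $u_i(x)>1/(2m)$ for some $i$, and then $h_\star(\pi_i(x))>\eta$. This proves the first inequality. The second follows from
\[
\|x-z(\theta,k)\|_\infty\leq(\|x\|_\infty-R)+2R\leq F_\theta(x)+2R\leq\frac{3R}{\eta}\,F_\theta(x).
\]

Each term of each $F_\theta$ and $f_{\theta,k}$ is a maximum of finitely many affine functions, which we call its \emph{pieces}. Let $\mathcal A$ be the finite set of all these pieces, over all $\theta$ and $k$. The notation $\tilde x$ refers to Proposition~\ref{prop:ties} for this set.

\smallskip
\noindent\emph{Answering a query.}
Choose $\theta$ uniformly at random. We run a deterministic algorithm for at most $T$ queries against the lexicographic oracle for $F_\theta$, and we expose the symbols of $\theta$ as they are needed. Let $\tau^i$ be the prefix of $\theta^i$ exposed so far; initially it is empty. An index $i$ is \emph{complete} if $\tau^i=\theta^i$. The \emph{known} terms are $b$, the terms $h_\sigma\circ\pi_i$ with $\sigma$ a nonempty prefix of $\tau^i$, and the terms $h_\star\circ\pi_i$ with $i$ complete.

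Given a query $x$, we repeat the following step until it tells us to stop or all indices are complete.
\begin{quote}
For each incomplete $i$, let $\sigma^i$ be the far child of $\tau^i$ at $\pi_i(\tilde x)$, and put $M_i=h_{\sigma^i}(\pi_i(\tilde x))$. Take the smallest $i$ that maximizes $M_i$, and expose the next symbol of $\theta^i$. If the new prefix is $\sigma^i$, stop.
\end{quote}
We claim that, at the end, some known term attains the value $F_\theta(\tilde x)$. This is clear if all indices are complete. Otherwise we stopped at some index $i$. Consider the situation just before this last exposure. Every term that was then unknown belonged to an incomplete index $i'$. By Proposition~\ref{prop:far}, its value at $\tilde x$ is at most $M_{i'}\leq M_i$. The last exposure made the term $h_{\sigma^i}\circ\pi_i$ known, and its value at $\tilde x$ is $M_i$. This proves the claim.

Let $\alpha$ be the piece of a known term that is largest at $\tilde x$. By the claim and Proposition~\ref{prop:ties}, the oracle for $F_\theta$ answers with $(\alpha(x),\nabla\alpha)$. We draw two conclusions.

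First, suppose that $k$ is still incomplete. Then every known term is also a term of $f_{\theta,k}$, and \eqref{eq:compare} gives
\[
\alpha(\tilde x)\leq f_{\theta,k}(\tilde x)\leq F_\theta(\tilde x)=\alpha(\tilde x).
\]
By Proposition~\ref{prop:ties}, the oracle for $f_{\theta,k}$ gives the same answer as the oracle for $F_\theta$.

Second, the answer depends only on exposed symbols. Hence so do the next query and the choice of the next symbol to expose. Conditionally on the past, each exposed symbol is therefore uniform, and each step stops the procedure with probability $1/2$. The expected number of symbols exposed during one query is thus at most $2$.

\smallskip
\noindent\emph{Counting.}
Let $C(\theta)$ be the set of indices that are complete at the end of the run. Each of them accounts for $L$ exposed symbols, so
\begin{equation}\label{eq:complete}
\mathbb E\,|C(\theta)|\leq\frac{2T}{L}.
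\end{equation}
For every $k\notin C(\theta)$, induction on the number of queries shows that the run on $f_{\theta,k}$ is identical to the run on $F_\theta$. All these runs produce the same output. The points $z(\theta,1),\dots,z(\theta,m)$ are distinct by \eqref{eq:join}, so this output is correct for at most one such $k$. If $k\in[m]$ is uniform and independent of $\theta$, the algorithm therefore succeeds on $f_{\theta,k}$ with probability at most
\[
\frac{\mathbb E\,|C(\theta)|+1}{m}\leq\frac{2T}{mL}+\frac13 .
\]
The same bound holds for a randomized algorithm, by conditioning on its random choices. Success with probability $2/3$ on every instance thus forces $T\geq mL/6$.
\end{proof}

We can now prove the main result. The same proof handles sparse minimizers, so we include them in the statement.

\begin{mainthm}
For every $n\geq12$ we have $Q(\{0,1\}^n)\geq\frac{1}{432}\,n\log_2 n$. More generally, if $5\leq s\leq n$ and $X$ is the set of points of $\{0,1\}^n$ with at most $s$ ones, then $Q(X)\geq\frac1{432}\,n\log_2 s$.
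\end{mainthm}

\begin{proof}
The first statement is the case $s=n$ of the second. Put $Y=\min\{s-1,n/3\}$, so that $Y\geq4$ and $Y\geq s/3$. Let $q$ be the largest prime with $q^2\leq Y$. Bertrand's postulate gives $q^2>Y/4\geq s/12$. Let $p$ and $L\geq1$ be as in Proposition~\ref{prop:plane}.

Choose $\lfloor n/(3q^2)\rfloor\geq1$ disjoint groups of $3q^2$ coordinates, and apply Proposition~\ref{prop:plane} in each group. We extend each of the resulting points by zeros outside its group. These points have at most $q^2+1\leq s$ ones, and the linear maps of the other groups vanish on them. Hence $X$ covers an $(m,L)$-join with
\[
m=q^2\Bigl\lfloor\frac{n}{3q^2}\Bigr\rfloor\geq\max\Bigl\{4,\frac n6\Bigr\}.
\]
Since $4^{L+1}>3p+1\geq q$, we have
\[
s<12q^2<4^{2L+4}\leq4^{6L},
\]
and so $L>\frac1{12}\log_2s$. Theorem~\ref{thm:construction} now gives $Q(X)\geq mL/6\geq\frac1{432}\,n\log_2s$.
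\end{proof}

\section{Asymptotics}

We now match the lower bound. For the full box, the upper bound is Jiang's \eqref{eq:jiang}. We give a short proof that also yields the dependence on sparsity. It applies the center-of-gravity method of Levin \cite{Levin} and Newman \cite{Newman} to the convex hull of the remaining candidates. We use Gr\"unbaum's inequality \cite{Grunbaum}: a halfspace whose boundary passes through the centroid of a convex body contains at most a fraction $1-1/e$ of its volume.

Let $\mathcal P$ be a $d$-dimensional lattice polytope. Its \emph{normalized volume} $\Vol(\mathcal P)$ is $d!$ times its volume, measured so that the integer points in its affine hull form a lattice of covolume $1$. This is a positive integer. If $\mathcal P'\subseteq\mathcal P$ are lattice polytopes, possibly of different dimensions, then
\begin{equation}\label{eq:monotone}
\Vol(\mathcal P')\leq\Vol(\mathcal P).
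\end{equation}
Indeed, adjoining to $\mathcal P'$ a vertex of $\mathcal P$ outside its affine hull multiplies the normalized volume by the lattice height of that vertex, a positive integer. Repeating this produces a subpolytope of $\mathcal P$ of dimension $d$.

\begin{proposition}\label{prop:upper}
Let $X\subseteq\Z^n$ be finite and nonempty, and start with $X$ as the set of candidates. In each round, let $x$ be the centroid of the convex hull of the candidates, receive an arbitrary vector $g$, and keep only the candidates $z$ with $\langle g,z-x\rangle<0$. Then no candidate is left after at most $n+1+3\log\Vol(\conv X)$ rounds. In particular,
\[
\Qdet(X)\leq n+1+3\log\Vol(\conv X).
\]
\end{proposition}

\begin{proof}
Consider a round after which some candidate remains. Then $\langle g,\cdot\rangle$ is not constant on the current convex hull. If the dimension of the hull drops, its normalized volume does not increase, by \eqref{eq:monotone}. This happens at most $n$ times. If the dimension does not drop, Gr\"unbaum's inequality multiplies the normalized volume by at most $1-1/e<e^{-1/3}$. Since the normalized volume is at least $1$, this happens at most $3\log\Vol(\conv X)$ times. One more round removes the last candidates.

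To minimize a convex function $f$ that has a minimizer $z\in X$, let $g$ be the subgradient returned at $x$. In the round in which $z$ is discarded, we have $f(z)\geq f(x)+\langle g,z-x\rangle\geq f(x)$. Hence the query with the smallest function value is a minimizer.
\end{proof}

\begin{theorem}\label{thm:asymptotics}
Let $n\geq12$, $5\leq s\leq n$, and $R\geq1$ be integers. Let $X$ be the set of points of $B(n,R)$ with at most $s$ nonzero entries. Then both $Q(X)$ and $\Qdet(X)$ are
\[
\Theta\bigl(n\log(sR)\bigr),
\]
with absolute implied constants. In particular, for the box $B(n,R)$ both are $\Theta(n\log(nR))$.
\end{theorem}

\begin{proof}
The set $X$ lies in the cross-polytope $\{x:\|x\|_1\leq sR\}$, whose normalized volume is $(2sR)^n$. Proposition~\ref{prop:upper} gives $\Qdet(X)\leq n+1+3n\log(2sR)$.

Theorem~\ref{thm:main} gives $Q(X)\geq\frac1{432}\,n\log_2s$. Moreover, the maps $\pi_i(x)=(x_{2i-1},x_{2i})$ show that $X$ covers an $(m,L)$-join with $m=\lfloor n/2\rfloor$ and
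\[
L=\lfloor\log_4(3R+1)\rfloor\geq\max\{1,\log_4R-1\}\geq\tfrac14\log_2R .
\]
Hence $Q(X)\geq\frac1{24}\lfloor n/2\rfloor\log_2R$ by Theorem~\ref{thm:construction}. Averaging the two lower bounds completes the proof.
\end{proof}

All the functions $f_{\theta,k}$ have minimum value $0$. For them, a first-order query decides whether $x$ is the minimizer, and otherwise strictly separates $x$ from it. So our lower bounds also hold in the separation model of \cite{GLS,Jiang}.

The same argument applies to polytopes. A \emph{separation oracle} for a polytope $\mathcal P$ either confirms that $x\in\mathcal P$, or returns an affine function that is positive at $x$ and nonpositive on $\mathcal P$. As in \cite{GLS}, linear optimization means finding a point of $\mathcal P$ that maximizes a given linear function, or reporting that $\mathcal P$ is empty.

\begin{corollary}\label{cor:polytopes}
Linear optimization over $0/1$-polytopes in $\R^n$ takes $\Theta(n\log n)$ calls to a separation oracle, for deterministic algorithms and for randomized algorithms with success probability $2/3$. The lower bound already holds for deciding whether the polytope is empty.
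\end{corollary}

\begin{proof}
To maximize $\langle c,\cdot\rangle$ over $\mathcal P$, apply Proposition~\ref{prop:upper} to $X=\{0,1\}^n$, whose convex hull has normalized volume $n!$. If $x\notin\mathcal P$, let $g$ be the gradient of the returned function. If $x\in\mathcal P$, let $g=-c$. An optimal vertex can be discarded only in a round in which $x$ is feasible and optimal. We output the best feasible query, or report that $\mathcal P$ is empty if there is none.

For the lower bound, take the join from the proof of Theorem~\ref{thm:main} with $s=n$, and the functions from the proof of Theorem~\ref{thm:construction}. Then
\[
\{x:f_{\theta,k}(x)\leq0\}=\{z(\theta,k)\},\qquad \{x:F_\theta(x)\leq0\}=\varnothing .
\]
Let $f$ be either of these functions. We obtain a separation oracle for $\{f\leq0\}$ by confirming membership if $f(x)\leq0$, and otherwise returning $y\mapsto f(x)+\langle g,y-x\rangle$, where $g$ is the lexicographically largest subgradient at $x$. The runs of an algorithm on the two polytopes are identical unless $k\in C(\theta)$. By \eqref{eq:complete}, for uniform $\theta$ and $k$ this event has probability at most $2T/(mL)$. The probabilities of reporting emptiness must differ by at least $1/3$, so $T\geq mL/6\geq\frac1{432}\,n\log_2n$ for $n\geq12$.
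\end{proof}

\section{Final remarks}

The hard instances for the cube have few possible answers. In the proof of Theorem~\ref{thm:main} we have $m\leq n/3$ and $4^L\leq2\sqrt n$, so only $m2^L=O(n^{5/4})$ points occur as minimizers. An algorithm thus needs $\Omega(n\log n)$ queries to learn $O(\log n)$ bits. The bound also does not depend on finding the minimizer exactly. With $R=1$ we have $\delta=\Omega(n^{-3/2})$, and any point with $f_{\theta,k}(x)<\delta/2$ rounds to the minimizer.

We have not tried to optimize the constant $1/432$, and our results count queries without regard to running time. The polytopes in the lower bound of Corollary~\ref{cor:polytopes} have at most one point. Our proof therefore does not cover the variant in which an interior point of the polytope is given.

Finally, our construction does not produce Lov\'asz extensions. A subgradient of a Lov\'asz extension reveals the values of the submodular function on a whole chain of sets, which may allow many searches to advance at once. For this class, the bounds of \cite{CLSW} and \cite{Jiang} leave the following question.

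\begin{question}
Can every submodular function on $n$ elements be minimized with $O(n)$ first-order queries to its Lov\'asz extension?
\end{question}

By Theorem~\ref{thm:main}, such an algorithm would have to use more about the function than its convexity and the integrality of its minimizers.

\end{document}
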